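\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Peak}{\operatorname{Peak}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Z}{\mathbb{Z}}

\title{All Spin Statistics on Shifted Ribbon Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For odd $k$, we find every way of weighting shifted $k$-ribbon tableaux, one ribbon at a time, that makes the generating functions of all skew shapes symmetric. The weight of a ribbon may be any positive number depending on the ribbon and on the whole shape to which it is added. The solutions are given by explicit partial heights of single and double ribbons, and all of them are Schur Q-positive. In every solution the shifted component of the quotient splits off undeformed, and the remaining factors come from type A LLT polynomials. The same argument characterizes the LLT polynomials themselves: up to rescaling, they and their products are the only solutions for ordinary ribbon tableaux.
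\end{abstract}
\maketitle

\section{Introduction}

The generating function of the $k$-ribbon tableaux of a partition is the product of the Schur functions of its $k$-quotient \cite{JK}. Lascoux, Leclerc and Thibon \cite{LLT} found that it stays symmetric when each ribbon is weighted by its height. The resulting LLT polynomials are Schur positive \cite{LT00,KT,GH}.

Strict partitions also have cores and quotients \cite{MY}. Kantarc{\i} O\u{g}uz \cite{KO} developed the corresponding tableaux, which contain both single and double ribbons. She proved that their generating function is a product of skew Schur Q-functions, with one factor for a shifted shape and one for each of several \emph{folded} shapes. She then raised the question of a type B analogue of the LLT polynomials. She gave a Q-positive $q$-analogue by passing to the quotient and using type A LLT polynomials on the folded shapes. She also showed by example that the usual height of single ribbons cannot be completed by a height of double ribbons depending only on their shape.

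This leaves two questions. Is there some other spin, read directly from single and double ribbons, that gives symmetric and Q-positive functions? If so, can it involve the shifted component of the quotient, and so produce something that does not come from type A?

We answer both questions for odd $k$, the case that occurs in the theory of spin characters. The answer to the first is yes and the answer to the second is no. Both follow from a complete classification, Theorem \ref{thm:main}. We assume no locality, translation invariance or polynomiality: the weight of a ribbon is an arbitrary positive function of the partitions before and after it is added. If all skew generating functions are symmetric, then, up to rescaling, the weights are powers of certain \emph{partial heights}, which count only the beads on selected runners. In particular, symmetry by itself forces Schur Q-positivity. Our argument also applies to ordinary ribbon tableaux, where it shows that the LLT spin is forced (Theorem \ref{thm:A}). We are not aware of an earlier uniqueness theorem of either kind.

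The existence half of the theorem uses Lam's ribbon Schur operators \cite{Lam08} and an operator product of the form used by Fomin and Kirillov in type B \cite{FK}. Its positivity statement is deduced from the known positivity of LLT polynomials. The uniqueness half is the main contribution and is self-contained. It uses only shapes with four ribbons. The role of four-letter conditions is familiar from shifted dual equivalence \cite{As,BHRY}, and three-letter conditions play the same role in type A \cite{BF}.

Three situations lie outside the theorem: even $k$ for shifted shapes, weights that are not products over ribbons, and symmetry imposed on only some of the shapes. The functions that Lam \cite{Lam06} attaches to the twisted Fock spaces of \cite{KMPY,LT97} are also outside it, since those spaces involve partitions with repeated parts.

The paper is organized as follows. Section 2 fixes notation. Section 3 defines partial heights and states the main theorem. In Section 4 we compute their generating functions. Section 5 studies the effect of exchanging two ribbons, and Section 6 uses this to finish the classification. Section 7 treats type A.

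\section{Preliminaries}

\subsection{Peak Functions}

For a word $d_1\cdots d_n$ with $d_j\neq d_{j+1}$, put
\[
\Des=\{j: d_j>d_{j+1}\},\qquad \Peak=\{j: d_{j-1}<d_j>d_{j+1}\}.
\]
The \emph{peak function} of a peak set $P$ is
\[
K_P(X)=\sum 2^{\,|\{i_1,\dots,i_n\}|}\,x_{i_1}\cdots x_{i_n},
\]
summed over $i_1\le\dots\le i_n$ with $i_{j-1}<i_{j+1}$ for all $j\in P$. In \cite{KO} it is written $2^{|P|+1}G_P$.

We use the following results of Stembridge \cite{St89,St97}. The linear map $\theta$ that sends the fundamental quasisymmetric function $F_{\Des}$ of a word to $K_{\Peak}$ is a ring homomorphism. It preserves symmetry and satisfies
\[
\sum_r\theta(h_r)y^r=\prod_i\frac{1+x_iy}{1-x_iy}.
\]
Each $\theta(s_\nu)$ is a skew Schur Q-function. Products of skew Schur Q-functions are nonnegative integer combinations of the $Q_\lambda$.

\begin{lem}\label{lem:four}
In degree $4$, if $aK_\varnothing+bK_{\{2\}}+cK_{\{3\}}$ is symmetric, then $b=c$.
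\end{lem}
\begin{proof}
The coefficients of $x_1x_2^3$ and $x_1^3x_2$ are $4a+4b$ and $4a+4c$.
\end{proof}

\subsection{Ribbon Tableaux}\label{sec:LLT}

A partition can be recorded by a set of occupied sites in $\Z$ that contains all very negative sites and no very positive ones. Each part is the number of empty sites below an occupied site. Adding an $l$-ribbon amounts to a \emph{hop} of a particle from a site $n-l$ to an empty site $n$. The number of particles passed is one less than the height of the ribbon.

Let $v_n$ be the operator that performs this hop and multiplies by $t$ for each particle passed. It gives $0$ if the hop is impossible, so $v_n^2=0$. All our operators act on the right. Put
\[
H(x)=\prod_{n\uparrow}(1+xv_n),\qquad E(x)=\prod_{n\downarrow}(1+xv_n)=H(-x)^{-1},
\]
where the arrows indicate increasing or decreasing order of the factors. The \emph{LLT polynomial} $G^{(l)}_{\lambda/\mu}(X;t)$ is the coefficient of $\lambda$ in $\mu H(x_1)H(x_2)\cdots$.

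It is symmetric \cite{LLT,Lam08}; equivalently, $H(x)$ and $H(y)$ commute. Its Schur coefficients lie in $\mathbb N[t]$. This is due to \cite{LT00,KT} when $\mu$ is an $l$-core (see also \cite{HHLRU}), and to \cite{GH} in general.

\subsection{Shifted Ribbon Tableaux}\label{sec:shifted}

Fix an odd integer $k=2e+1\geq3$, and regard a strict partition as the set of its parts. By the abacus correspondence of \cite[Section 3]{KO}, adding a $k$-ribbon with head on diagonal $d>k/2$ is the following operation, which we call \emph{move $d$}.
\begin{itemize}
\item If $d>k$, replace the part $d-k$ by $d$.
\item If $d=k$, adjoin the part $k$.
\item If $d<k$, adjoin the two parts $d$ and $k-d$. This is a double ribbon.
\end{itemize}
The move is \emph{legal} at $\mu$ if the parts to be created are absent and the part to be replaced, if any, is present. A \emph{standard ribbon tableau} of shape $\lambda/\mu$ is a word $T=d_1\cdots d_n$ of legal moves leading from $\mu$ to $\lambda$. Thus we compare ribbons by the diagonals of their heads, as in the standardization of \cite[Section 5]{KO}.

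Undoing moves as long as possible leads to the \emph{$k$-core}. The core is determined by the numbers
\[
\#\{\text{parts}\equiv i\}-\#\{\text{parts}\equiv -i\}\pmod k,\qquad 1\le i\le e,
\]
where the congruences are modulo $k$ and the differences are integers. We fix a core and let $\mathcal P$ be the set of strict partitions with that core. Any finite pattern of present and absent parts occurs in $\mathcal P$, because these numbers can be adjusted with very large parts.

It is convenient to unfold the abacus. For an integer $n$ not divisible by $k$, call the site $n$ \emph{occupied} in $\mu$ if $n>0$ and $n\in\mu$, or if $n<0$ and $-n\notin\mu$. Then the hop from $n-k$ to $n$ is the move $\max(n,k-n)$. The sites congruent to $r$ and to $-r$ carry the same information, with the direction reversed and particles exchanged with holes. The positive multiples of $k$ are sites in the obvious way. Move $k$ is a hop from a site $0$, which may be regarded as occupied or empty as needed.

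The moves therefore fall into the paths
\[
k,\ 2k,\ 3k,\ \dots\qquad\text{and}\qquad
\dots,\ 2k+i,\ k+i,\ k-i,\ 2k-i,\ 3k-i,\ \dots\quad(1\le i\le e),
\]
which we call \emph{colors} $0$ and $i$. Color $0$ builds the shifted component of the quotient, and color $i$ builds a folded component. Two moves are \emph{adjacent} if they are consecutive on a path. They are \emph{independent} if they are distinct and not adjacent. We record three facts about hops.

\begin{itemize}
\item[(S1)] Independent moves commute and do not affect each other's legality. Two distinct moves that are legal at the same partition are independent.
\item[(S2)] The shape determines how often each move occurs. It also determines the relative order of adjacent moves, since they alternately fill and empty their common site. So the tableaux of a shape are the linear extensions of a poset, and any two are connected by exchanges of consecutive independent moves.
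\item[(S3)] Suppose that $b$ is legal at $\mu$ and that $c$ is adjacent to $b$. Then $c$ is legal after $b$, or $\mu$ is the result of a move $c$. Which case holds is decided by the site of $c$ that is not a site of $b$.
\end{itemize}

\section{Weighted Shifted Ribbon Tableaux}

\begin{defn}
A \emph{weighting} $W$ assigns a positive real number to each pair consisting of a partition in $\mathcal P$ and a move legal at it. The weight $W(T)$ of a tableau is the product of the weights of its steps, and
\[
RQ^W_{\lambda/\mu}(X)=\sum_{T\text{ of shape }\lambda/\mu}W(T)\,K_{\Peak(T)}(X).
\]
Two weightings are \emph{equivalent} if there is a positive function $g$ on $\mathcal P$ such that $W(T)=W'(T)\,g(\lambda)/g(\mu)$ for every tableau $T$ of every shape $\lambda/\mu$.
\end{defn}

In other words, $RQ^W$ enumerates semi-standard tableaux, each counted with the weight of its standardization. When $W=1$ and $\mu$ is the core, it is the ribbon Q-function of \cite{KO}. Every statistic that is a sum over ribbons gives a weighting $q^{\mathrm{stat}}$ for each $q>0$.

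\begin{defn}
A \emph{block system} $\mathcal B$ is a family of nonempty subsets of $\Z/k\Z$ such that the sets $B$ and $-B$, for $B\in\mathcal B$, are all distinct and form a partition of the nonzero residues.

Let $B\in\mathcal B$ and let $d$ be a move legal at $\mu$. If one of the numbers $n=d$, $n=k-d$ has its residue in $B$, the \emph{partial height} $h_B$ of the move is the number of occupied sites strictly between $n-k$ and $n$ whose residues lie in $B$. Otherwise $h_B=0$.
\end{defn}

A partial height depends only on the shape of the ribbon and the diagonal of its head. For instance, take $B=\{e+1,\dots,k-1\}$.
\begin{itemize}
\item A single ribbon with $d\in B$ modulo $k$ counts the parts between $d-k$ and $d$ with residue in $B$.
\item A single ribbon with $d\in-B$ modulo $k$ counts the non-parts between $d-k$ and $d$ with residue in $-B$.
\item A double ribbon counts the parts between $k/2$ and $d$, together with the non-parts between $0$ and $k-d$.
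\end{itemize}

For $\lambda\in\mathcal P$, let $\lambda^0$ be the strict partition $\{p/k: p\in\lambda,\ k\mid p\}$. Let $\lambda^B$ be the ordinary partition recorded by the sites whose residues lie in $B$, taken in their natural order.

\begin{thm}\label{thm:main}
For a weighting $W$ the following are equivalent.
\begin{enumerate}
\item $RQ^W_{\lambda/\mu}$ is symmetric for every shape $\lambda/\mu$.
\item $RQ^W_{\lambda/\mu}$ is symmetric for every shape with four ribbons.
\item $W$ is equivalent to $\prod_{B\in\mathcal B}t_B^{\,h_B}$ for a block system $\mathcal B$ and positive numbers $t_B$.
\end{enumerate}
For $W=\prod_{B}t_B^{\,h_B}$ we have
\begin{equation}\label{eq:product}
RQ^W_{\lambda/\mu}(X)=Q_{\lambda^0/\mu^0}(X)\prod_{B\in\mathcal B}\theta\Big(G^{(|B|)}_{\lambda^B/\mu^B}(X;t_B)\Big),
\end{equation}
and the Schur Q-coefficients of this function are polynomials in the $t_B$ with nonnegative integer coefficients.
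\end{thm}

Since $h_B=0$ when $|B|=1$, we obtain the following.

\begin{cor}
If all the functions $RQ^W_{\lambda/\mu}$ are symmetric, then they are all Schur Q-positive and divisible by $Q_{\lambda^0/\mu^0}$. For $k=3$, every such weighting is equivalent to $W=1$. For $k=5$, up to equivalence there are exactly two one-parameter families, given by $B=\{1,2\}$ and $B=\{1,3\}$.
\end{cor}

Here we used that $h_B+h_{-B}=|B|-1$ on the moves of the colors in $B$. So replacing $(B,t_B)$ by $(-B,t_B^{-1})$ gives an equivalent weighting. The two families for $k=5$ are distinguished by formula \eqref{eq:mB} below.

\medskip\noindent\textbf{Example:} Let $k=5$, $B=\{3,4\}$ and $\lambda=(9,8,6,2)$, whose core is empty. Among the sites $-7,-6,-2,-1,3,4,8,9$, the occupied ones are $-7,-1,8,9$. So $\lambda^B=(4,4,2)$, and
\[
G^{(2)}_{(4,4,2)}=s_{221}+t^2(s_{32}+s_{311})+t^4s_{41}.
\]
Hence
\[
RQ^{W}_{\lambda}=(t^2+t^4)\,Q_{5}+(1+2t^2+t^4)\,Q_{41}+(1+2t^2)\,Q_{32}.
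\]
Setting $t^2=q^{-1}$ and multiplying by $q^2$ gives the $q$-analogue computed through the quotient at the end of \cite{KO}.

\section{Unfolding the Quotient}

In this section we prove \eqref{eq:product}. Let $W=\prod_Bt_B^{\,h_B}$. Let $u_d$ be the operator that performs move $d$ and multiplies by its weight, and set
\[
A(x)=\prod_{d\downarrow}(1+xu_d)\prod_{d\uparrow}(1+xu_d).
\]
A nonempty tableau with no peak first decreases and then increases. It arises from $A(x)$ in exactly two ways, since its smallest letter can be taken from either product. By the definition of $K_P$, it follows that $RQ^W_{\lambda/\mu}$ is the coefficient of $\lambda$ in $\mu A(x_1)A(x_2)\cdots$.

The moves belonging to a block $B$ read and change only $\mu^B$, and the moves of color $0$ read and change only $\mu^0$. So $A(x)$ is a product of commuting operators $A_0(x)$ and $A_B(x)$, and $RQ^W_{\lambda/\mu}$ factors accordingly. The operator $A_0(x)$ adds the cells labelled $1'$ and then the cells labelled $1$ of a shifted tableau. It therefore contributes $Q_{\lambda^0/\mu^0}$.

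Fix a block $B$. A hop from $n-k$ to $n$ advances $|B|$ places among the sites of $B$. So these hops are the operators $v_n$ of Section \ref{sec:LLT}, with $l=|B|$ and $t=t_B$. They enter $A_B(x)$ in a folded order, namely by their distance $|n-k/2|$ from the fold. The next lemma removes the fold. At $t=1$ it is an operator form of the fact, proved in \cite[Section 4]{KO}, that a folded Q-function does not depend on its special diagonal.

\begin{lem}
$A_B(x)=E(x)H(x)$.
\end{lem}
\begin{proof}
For a finite interval $I$ of sites of $B$, let $E_I$, $H_I$ and $A_I$ be the corresponding products with only the factors $n\in I$ retained. A shape determines which hops it uses. So $H_I(x)$ and $H_I(y)$ commute, because $H(x)$ and $H(y)$ do. Hence $E_I(x)=H_I(-x)^{-1}$ commutes with $H_I(x)$.

Add the sites one at a time, in order of increasing distance from $k/2$. At each stage they form an interval, and adding $n$ to $I$ replaces $A_I$ by $(1+xv_n)A_I(1+xv_n)$. Assume that $A_I=E_IH_I=H_IE_I$. If $n$ lies above $I$, the new operator is $E_{I\cup n}H_{I\cup n}$. If $n$ lies below $I$, it is $H_{I\cup n}E_{I\cup n}$. By induction the identity holds for all these intervals, and each matrix entry involves only finitely many factors.
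\end{proof}

Since the coefficients of $H(x)$ commute, there is a ring homomorphism $\pi$ from symmetric functions to operators with $\sum_r\pi(h_r)x^r=H(x)$. It satisfies $\sum_r\pi(e_r)x^r=E(x)$. The Cauchy identity, and its image under $\theta$ in the variables $X$, give
\[
\prod_iH(x_i)=\sum_\nu s_\nu(X)\,\pi(s_\nu),\qquad
\prod_iE(x_i)H(x_i)=\sum_\nu \theta(s_\nu)(X)\,\pi(s_\nu).
\]
So the block $B$ contributes $\theta(G^{(|B|)}_{\lambda^B/\mu^B})$. This proves \eqref{eq:product}. Positivity follows from the results quoted in Section 2. We have shown that (3) implies (1) in Theorem \ref{thm:main}, and (1) clearly implies (2).

\section{Exchanging Two Ribbons}

From now on $W$ is a weighting that satisfies (2). By Lemma \ref{lem:four}, every shape with four ribbons satisfies
\begin{equation}\label{eq:balance}
\sum_{\Peak(T)=\{2\}}W(T)=\sum_{\Peak(T)=\{3\}}W(T).
\end{equation}
Reading words backwards exchanges the two peak sets. So a computation with \eqref{eq:balance} for one poset of moves also applies to the opposite poset, with ``before'' and ``after'' exchanged. We call this \emph{reversal}.

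\begin{defn}
If the distinct moves $x,y$ are both legal at $\mu$, their \emph{exchange ratio} is
\[
R_\mu(x,y)=\frac{W(yx)}{W(xy)},
\]
where both words start at $\mu$. We write $R(x,y)=\rho$ if $R_\mu(x,y)=\rho$ for every such $\mu\in\mathcal P$.
\end{defn}

Note that $R_\mu(y,x)=R_\mu(x,y)^{-1}$. By (S2), two weightings with the same exchange ratios have a quotient that depends only on the shape. Since all of $\mathcal P$ can be reached from the core, the two weightings are then equivalent. So our task is to find all the exchange ratios.

\begin{lem}\label{lem:short}
Two moves of the same color, at distance $2$ or $3$ along their path, have exchange ratio $1$.
\end{lem}
\begin{proof}
Let $a,b,c$ be consecutive on a path with $a<c$. Then $b<c$. Suppose that $a$ and $c$ are legal at $\mu$. The four sites involved have occupation $1,0,1,0$. So $\mu$ is the result of a move $b$, and $b$ is legal again after $a$ and $c$. The shape formed by these four moves has two tableaux: $bcab$, with peak set $\{2\}$, and $bacb$, with peak set $\{3\}$. By \eqref{eq:balance}, $R_\mu(a,c)=1$.

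Now let $x,a,b,c$ be consecutive on a path with $x<c$. Inspection of the paths shows that $a<b<c$. Suppose that $x$ and $c$ are legal at $\mu$, and orient the sites so that particles travel from $x$ towards $c$. The five sites have occupation $1,0,\varepsilon,1,0$.

If $\varepsilon=1$, the four moves form a shape starting at $\mu$, with tableaux $xcba$, $cxba$ and $cbxa$. The first has peak set $\{2\}$. One of the other two has peak set $\{3\}$ and the other has no peak. These two have equal weight, since $x$ and $b$ are at distance $2$. So $W(xcba)=W(cxba)$, as required.

If $\varepsilon=0$, then $\mu$ is the result of the moves $a,b$. This gives the opposite poset, with tableaux $abcx$, $abxc$ and $axbc$, and reversal applies.
\end{proof}

\begin{lem}\label{lem:probe}
Let $a,b,c$ be consecutive on a path with $a<c$, and let $x$ be independent of all three.
\begin{itemize}
\item[(a)] If $a<b$ and $x<b$, then $R(x,c)=1$.
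\item[(b)] Suppose that $\max(a,b)<x<c$, and that $b$ and $c$ are performed in succession, in either order, while $x$ is legal. Then $R_\mu(b,x)=R_{\mu'}(x,c)$, where $\mu$ and $\mu'$ are the partitions at which $b$ and $c$ are performed.
\item[(c)] Suppose that $b<a$, and that $R(x,a)=\rho_a$ and $R(x,c)=\rho_c$ are constant. Write $[\,\cdot\,]$ for the indicator of an inequality. Then
\[
R_\mu(b,x)=\rho_a^{[x<a]}\rho_c^{[x<c]}
\]
whenever $\mu$ is the result of $a$ and $c$ is legal after $b$. If $\rho_a=1$ or $\rho_c=1$, this formula holds for every $\mu$.
\end{itemize}
\end{lem}
\begin{proof}
Consider a shape consisting of the four moves $a,b,c,x$. The poset on $a,b,c$ is the \emph{chain} $abc$, the \emph{fork} in which $b$ precedes both $a$ and $c$, or the opposite of one of these. By Lemma \ref{lem:short}, the weight of a tableau depends only on the set $S$ of moves made before $x$. Call this weight $\phi_S$. Then $\phi_{S\cup y}/\phi_S$ is the exchange ratio $R(x,y)$ at the partition reached by $S$.

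The tableaux that have a peak are as follows.
\[
\begin{array}{ll|cc|cc}
&&\multicolumn{2}{c|}{\text{chain}}&\multicolumn{2}{c}{\text{fork}}\\
&&\{2\}&\{3\}&\{2\}&\{3\}\\ \hline
\text{I}&a<b,\ x<b&abxc&abcx&xbac,\ bcxa,\ bcax&bacx,\ xbca,\ bxca\\
\text{II}&\max(a,b)<x<c&axbc&abcx&bxac,\ bcxa,\ bcax&bacx,\ xbca,\ bxca\\
\text{III}&b<a,\ x<a&xabc&abcx&baxc,\ bcxa,\ bcax&bacx,\ xbca,\ bxca\\
\text{IV}&b<a,\ c<x&axbc&abxc&bxac,\ bxca,\ bcax&baxc,\ xbca,\ bcxa
\end{array}
\]
After cancelling common terms, \eqref{eq:balance} becomes
\[
\begin{array}{l|l|l}
&\text{chain}&\text{fork}\\ \hline
\text{I}&\phi_{ab}=\phi_{abc}&\phi_b=\phi_{bc}\\
\text{II}&\phi_a=\phi_{abc}&\phi_\varnothing=\phi_{bc}\\
\text{III}&\phi_\varnothing=\phi_{abc}&\phi_\varnothing+\phi_b=\phi_{ab}+\phi_{bc}\\
\text{IV}&\phi_a=\phi_{ab}&\phi_\varnothing+\phi_{ab}+\phi_{bc}=2\phi_b+\phi_{abc}.
\end{array}
\]
For the opposite posets, each $S$ is replaced by its complement. In what follows, let $s_0,s_1,s_2,s_3$ be the sites, oriented so that $a,b,c$ are the hops to $s_1,s_2,s_3$.

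(a) Suppose that $c$ and $x$ are legal at $\mu$. There are four possibilities for the occupation of $s_0,s_1$. For $0,0$, the move $c$ is the last step of a chain. For $1,0$, it is the step from $\{b\}$ to $\{b,c\}$ in a fork. For $1,1$ and $0,1$, it is the corresponding step in the opposite chain and the opposite fork. In each case row I gives $R_\mu(x,c)=1$.

(b) Suppose that $b$ precedes $c$. If $s_0$ is empty, they are the last two steps of a chain. If $s_0$ is occupied, they are the first two steps of a fork. In both cases row II says that $R_\mu(x,b)R_{\mu'}(x,c)=1$. The other order follows by reversal.

(c) By (S3), a move $b$ at any partition extends to one of the four posets. For the chain and its opposite, rows II--IV give the formula directly. For the fork, divide the equations by $\phi_b$. Rows II, III and IV then give the following values of $R_\mu(b,x)=\phi_\varnothing/\phi_b$:
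\[
\rho_c,\qquad \rho_a\rho_c-(1-\rho_a)(1-\rho_c),\qquad 1+(1-\rho_a)(1-\rho_c).
\]
The opposite fork gives the same equations with all ratios inverted. When $\rho_a=1$ or $\rho_c=1$, these agree with the stated formula.
\end{proof}

\section{The Classification}

\subsection{Away from the Main Diagonal}

\begin{lem}\label{lem:far}
If $y>x+k$ and $y>2k$, then $R(x,y)=1$.
\end{lem}
\begin{proof}
Put $c=y$ and $b=y-k$. Since $b>k$, its other neighbor $a$ on the path satisfies $a<b$. If $x$ is independent of $a,b,c$, apply Lemma \ref{lem:probe}(a). Otherwise $x$ is within distance $3$ of $y$ on the same path, and Lemma \ref{lem:short} applies.
\end{proof}

\begin{prop}\label{prop:bulk}
There are numbers $m(r,s)=m(s,r)$, defined for distinct residues $r,s$ modulo $k$, such that
\[
R(x,y)=m(x,y)\qquad\text{whenever }k<x<y<x+k.
\]
Moreover, $m(r,-r)=1$ for $r\neq0$.
\end{prop}
\begin{proof}
Set aside the pairs $(x,y)=(k+i,2k-i)$ for the moment. For any other pair, $y$ is independent of $x$ and of both neighbors of $x$. Suppose that $x$ and $y$ are legal at $\mu$. By (S3) and Lemma \ref{lem:probe}(b) with $b=x$ and $c=x+k$,
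\[
R_\mu(x,y)=R_{\mu'}(y,x+k).
\]
Here $\mu'$ is obtained from $\mu$ by performing $x$ if $x+k\notin\mu$, and by undoing $x+k$ if $x+k\in\mu$.

We repeat this step along the sequence $x,y,x+k,y+k,\dots$. Choose $N\geq\max\mu$. Throughout the process, every part other than the two about to be moved is at most $N$. Once the current pair lies beyond $N$, each step merely advances one of those two parts. So there is a strict partition $\nu$ such that, for all large $j$,
\[
R_\mu(x,y)=R_{\nu\cup\{x+(j-1)k,\ y+(j-1)k\}}(x+jk,\,y+jk).
\]

Now start from another partition in $\mathcal P$ and another pair with the same two residues. We arrive at the same pairs $(x',y')=(x+jk,y+jk)$, with some $\nu'$ in place of $\nu$. The partitions $\nu$ and $\nu'$ have the same core. So they are joined by a finite sequence of moves and inverse moves, and we take $j$ large compared with all of these.

For each such move $z$, Lemma \ref{lem:far} gives $R(z,x')=R(z,y')=1$. Hence
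\[
W(zx'y')=W(x'y'z),\qquad W(zy'x')=W(y'x'z),
\]
so performing $z$ does not change the exchange ratio of $x'$ and $y'$. Thus $\nu$ and $\nu'$ give the same value, which we call $m(x,y)$.

Finally, the pairs $(2k-i,2k+i)$ and $(k+i,2k-i)$ are at distances $3$ and $2$ on a path. Lemma \ref{lem:short} gives $m(i,-i)=1$ from the first pair, and shows that the formula also holds for the second.
\end{proof}

\begin{prop}\label{prop:triple}
Let $r,s,t$ be distinct residues. If $m(r,s)\neq1$, then $m(r,t)=m(s,t)$.
\end{prop}
\begin{proof}
The statement is symmetric in $r$ and $s$. So we may assume that there are large moves $x<y<z<x+k$ with residues $r,s,t,r$. Write $1,2,3,4$ for these four moves, and take a shape in which the only relation is that $1$ precedes $4$. Put $\alpha=m(r,s)$, $\beta=m(r,t)$ and $\gamma=m(s,t)$.

Relative to the weight of $1234$, the tableaux with a peak have the following weights.
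\[
\begin{array}{c|cccc}
\{2\}&1324:\ \gamma&1423:\ \alpha\beta&2314:\ \alpha\beta&1432:\ \alpha\beta\gamma\\
\{3\}&1243:\ \beta&1342:\ \alpha\gamma&2143:\ \alpha\beta&3142:\ \alpha\beta\gamma
\end{array}
\]
So \eqref{eq:balance} reduces to $(1-\alpha)(\gamma-\beta)=0$.
\end{proof}

Combining this with $m(i,-i)=1$ gives
\begin{equation}\label{eq:one}
m(r,i)=1\quad\text{or}\quad m(r,-i)=1\qquad(i\neq0,\ r\neq\pm i).
\end{equation}

\subsection{Ribbons on the Main Diagonal}

It remains to treat the moves $d\le k$. We begin with double ribbons.

\begin{prop}\label{prop:double}
For $1\le i\le e$ and $x>k$ independent of $k-i$,
\begin{equation}\label{eq:double}
R(k-i,x)=m(x,i)^{[x<k+i]}\,m(x,-i)^{[x<2k-i]},
\end{equation}
where a factor with exponent $0$ is omitted. For $1\le i<j\le e$,
\begin{gather}
R(k-i,k-j)=m(i,j)\,m(i,-j),\label{eq:dd}\\
m(i,j)\,m(i,-j)\,m(-i,j)\,m(-i,-j)=1.\label{eq:fourm}
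\end{gather}
\end{prop}
\begin{proof}
If $x$ has color $i$, then $x\geq 2k+i$, and \eqref{eq:double} follows from Lemma \ref{lem:far}. Otherwise we apply Lemma \ref{lem:probe}(c) to $(a,b,c)=(k+i,k-i,2k-i)$. The ratios $\rho_a$ and $\rho_c$ are constant by Lemma \ref{lem:far} and Proposition \ref{prop:bulk}. One of them is $1$ by \eqref{eq:one}. This gives \eqref{eq:double}.

Next use the same $a,b,c$ with $x=k-j$. By \eqref{eq:double}, we have $\rho_a=m(i,j)m(i,-j)$ and $\rho_c=1$. This gives \eqref{eq:dd}.

Finally take $(a,b,c)=(k+j,k-j,2k-j)$ and $x=k-i$. Now $\rho_a=m(-i,j)$ and $\rho_c=m(-i,-j)$. At a partition $\mu$ where $a,b,c$ form a chain, we obtain $R_\mu(k-j,k-i)=m(-i,j)m(-i,-j)$. Multiplying by \eqref{eq:dd} gives \eqref{eq:fourm}.
\end{proof}

The next proposition shows that the shifted component cannot interact with the others.

\begin{prop}\label{prop:zero}
We have $m(0,r)=1$ for all $r\ne0$, and $R(k,x)=1$ for all $x$ independent of $k$.
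\end{prop}
\begin{proof}
For $x>2k$ the second statement is Lemma \ref{lem:far}. So let $x<2k$ with $x\neq k$. Suppose that $x$ is legal at $\mu$ and that $k,2k\notin\mu$. Consider the shape formed by $x$ and the chain of moves $k,2k,k$. Put
\[
\alpha=R_\mu(x,k),\qquad \beta=R(x,2k),\qquad \gamma=R_{\mu\cup\{2k\}}(x,k).
\]
The four tableaux, with $x$ in positions $1,2,3,4$, have weights proportional to $1,\alpha,\alpha\beta,\alpha\beta\gamma$. Their peak sets are $\{3\},\{3\},\{2\},\{2\}$. Therefore
\begin{equation}\label{eq:chain}
1+\alpha=\alpha\beta(1+\gamma).
\end{equation}

\medskip\noindent\textbf{Claim:} If $k<x<2k$, then $R(k,x)=m(0,x)$.

\noindent Proof: Write $m=m(0,x)=R(x,2k)$, and let $b<k$ be the move adjacent to $x$. By \eqref{eq:double}, $R(b,2k)=1$. Suppose that $k$ and $x$ are legal at $\mu$.

First assume that $\mu$ is the result of $b$ and that $2k\notin\mu$. Write $1,2,3,4$ for the moves $b<k<x<2k$. They form a shape in which $1$ precedes $3$ and $2$ precedes $4$. The tableaux with peak set $\{2\}$ are $1324$ and $2413$. Those with peak set $\{3\}$ are $1243$ and $2143$. Since $R(b,2k)=1$, we have $W(2413)=W(2143)$. So \eqref{eq:balance} gives $W(1324)=W(1243)$, which says that $R_\mu(k,x)=m$.

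By reversal, the same holds if $b$ is legal after $x$ and $2k\in\mu$. By (S3), these two cases cover one member of each pair $\mu$, $\mu\cup\{2k\}$ in \eqref{eq:chain}. In that equation $\beta=m$, and if one of $\alpha,\gamma$ equals $m^{-1}$, then so does the other. This proves the claim.

\medskip
Now apply Lemma \ref{lem:probe}(c) to $(a,b,c)=(k+i,k-i,2k-i)$ and $x=k$. By the claim, $\rho_a=m(0,i)$ and $\rho_c=m(0,-i)$, and one of these is $1$ by \eqref{eq:one}. Hence
\[
R(k-i,k)=m(0,i)\,m(0,-i).
\]
In \eqref{eq:chain} with $x=k-i$, we therefore have $\alpha=\gamma$. Also $\beta=1$ by \eqref{eq:double}. So $1+\alpha=\alpha(1+\alpha)$, and since $\alpha>0$ we get $\alpha=1$. Thus $m(0,i)m(0,-i)=1$, and \eqref{eq:one} forces both factors to be $1$. The claim now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that (2) implies (3). Lemma \ref{lem:far} and Propositions \ref{prop:bulk}, \ref{prop:double} and \ref{prop:zero} express every exchange ratio in terms of the numbers $m(r,s)$. So a weighting that satisfies (2) is determined up to equivalence by these numbers.

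Write $r\sim s$ if $r=s$ or $m(r,s)\neq1$. By Proposition \ref{prop:triple}, this is an equivalence relation, and $m$ takes a single value $m_B$ on the pairs inside each class $B$. We put $m_B=1$ for a class with one element. By Proposition \ref{prop:zero}, $\{0\}$ is a class. No class contains both $r$ and $-r$ with $r\ne0$.

If $m(r,s)\neq1$, then $m(r,-s)=m(-r,s)=1$ by \eqref{eq:one}. So \eqref{eq:fourm} gives $m(-r,-s)=m(r,s)^{-1}$. Hence negation permutes the classes, and $m_{-B}=m_B^{-1}$. Choose one class from each pair $\{B,-B\}$ of nonzero classes. This gives a block system $\mathcal B$.

Let $W'=\prod_Bt_B^{\,h_B}$. By Section 4 it satisfies (2), so it has its own numbers $m'(r,s)$. Consider two hops to sites $n<n'<n+k$ of a block $B$. If the hop to $n$ comes first, each of the two particles passes the other. If it comes second, neither does. For large moves, those with residues in $B$ are hops in the same order, and those with residues in $-B$ are hops in the opposite order. Therefore
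\begin{equation}\label{eq:mB}
m'(r,s)=
\begin{cases}
t_B^{-2}& r,s\in B\text{ for some }B\in\mathcal B,\\
t_B^{2}& r,s\in -B\text{ for some }B\in\mathcal B,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Taking $t_B=m_B^{-1/2}$ gives $m'=m$. So $W$ is equivalent to $W'$.
\end{proof}

\section{Type A LLT Polynomials}

We finish with ordinary ribbon tableaux. Let $k\geq2$ be any integer, and fix a $k$-core. Move $d\in\Z$ is now the hop from $d-k$ to $d$. Weightings and their equivalence are defined as before. For a set $B$ of residues, let $h_B$ count the particles with residue in $B$ that are passed by a hop with residue in $B$. Thus $h_{\Z/k\Z}$ is one less than the usual height.

\begin{thm}\label{thm:A}
Let $W$ be a weighting of ordinary $k$-ribbon tableaux. The functions $\sum_TW(T)F_{\Des(T)}$ are symmetric for all skew shapes if and only if $W$ is equivalent to $\prod_Bt_B^{\,h_B}$, where $B$ runs over the blocks of a set partition of $\Z/k\Z$ and $t_B>0$. For the weighting $\prod_Bt_B^{\,h_B}$, the function of shape $\lambda/\mu$ is
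\[
\prod_B G^{(|B|)}_{\lambda^B/\mu^B}(X;t_B).
\]
\end{thm}
\begin{proof}
For the weighting $\prod_Bt_B^{\,h_B}$, the operator $\prod_{d\uparrow}(1+xu_d)$ is a product of commuting copies of $H(x)$, one for each block. This gives the product formula, and hence symmetry.

Conversely, suppose that the functions are symmetric. Applying $\theta$ and Lemma \ref{lem:four} gives \eqref{eq:balance}. The moves form $k$ increasing paths, one for each residue, with no fold and no endpoint. So Lemma \ref{lem:short} and parts (a) and (b) of Lemma \ref{lem:probe} hold with the same proofs. So do Lemma \ref{lem:far}, the first statement of Proposition \ref{prop:bulk}, and Proposition \ref{prop:triple}, now without the conditions $y>2k$ and $x>k$, and with occupied sites in place of parts.

Thus for $x<y$, the ratio $R(x,y)$ equals $m(x,y)$ if $y<x+k$, and equals $1$ if $y>x+k$. The classes of $\sim$ form a set partition of $\Z/k\Z$. With $t_B=m_B^{-1/2}$, the weighting $\prod_Bt_B^{\,h_B}$ has the same exchange ratios as $W$, so the two are equivalent.
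\end{proof}

\end{document}
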